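# Optimal estimation of the standard deviation of a disturbed non-stationary Gaussian process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the standard deviation $\sigma$ of Gaussian noise from $N$ samples, a fraction $\varepsilon$ of which is disturbed by pulses. The pulses may follow any scale mixture of centered Gaussians (Gaussian, Laplace, Student and so on), and the big ones may have any distribution.

We give a bank of linear filters, applied to the histogram of the logarithm of the data, whose relative error is asymptotically at most $\frac{\pi^2}{2}\operatorname{artanh}^2(\sqrt\varepsilon)/\log^2N$ for every fixed $0<\varepsilon<1$. We prove that neither the order nor the constant can be improved. Earlier guarantees covering these pulses are of order $1/\log N$ and need $\varepsilon<1/2$. The result extends to a slowly varying $\sigma$ and to power spectra.

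## 1. Introduction

To set thresholds on the output of a gravitational detector, one needs the level of its Gaussian noise, measured in the presence of pulses. Frasca and Astone (2009) estimate it by a matched filter on the histogram of $\log|x|$. They support the method with simulations and give no error bound. As we show in section 5, it has a bias that does not vanish as $N$ grows.

The known theory depends on what is assumed about the disturbed samples.

- If they are arbitrary, an error of order $\varepsilon$ cannot be avoided (Huber 1964; Chen, Gao and Ren 2018).
- If they contain arbitrary added pulses, independent of the noise, the optimal error has order $\varepsilon/\log(N\varepsilon^2)$ for $N^{-1/2}\ll\varepsilon<1/2$ (Comminges et al. 2021; Kotekal and Gao 2024).
- Cai and Jin (2010) obtain higher powers of the logarithm when the characteristic function of the pulses decays, uniformly, as a power faster than $|t|^{-2}$. Laplace pulses do not satisfy this.

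The pulses that Frasca and Astone report (Laplace) and those that they simulate (Gaussian) are both scale mixtures of Gaussians. For this whole family, enlarged by arbitrary big pulses, we prove that the smallest relative error on $\sigma$ that can be guaranteed is

$$\big(1+o(1)\big)\,\frac{\pi^2}{2}\,\frac{\operatorname{artanh}^2\sqrt\varepsilon}{\log^2N}.\tag{1}$$

We also treat $\varepsilon\to0$, $\varepsilon\to1$, unknown $\varepsilon$ and a varying $\sigma$.

The closest method is that of Carpentier et al. (2021). They estimate the smallest *mean* of Gaussian samples of equal variance by inverting tests built from Chebyshev polynomials, and find the order $\log^{-3/2}N$, up to constants. We borrow their idea of inverting one-sided tests. The filters and the least favorable distributions, which match exactly, are what is new here. Contamination of the variance was studied as a detection problem, with $\sigma$ known, by Arias-Castro and Huang (2018).

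## 2. The logarithm of the data

Let the samples $x_i$ be independent, and put $z_i=\log(x_i^2/2)$ and $\theta=\log\sigma^2$. A clean sample then has density $f(z-\theta)$, with the template

$$f(z)=\frac{\exp(az-e^z)}{\Gamma(a)},\qquad \int e^{itz}f(z)\,dz=\frac{\Gamma(a+it)}{\Gamma(a)},\tag{2}$$

and $a=1/2$. We allow any fixed $a\ge1/2$, because the spectra need $a=1$.

Fix $\delta>0$, as small as we like. Let $\mathcal P(\theta,\varepsilon)$ be the set of laws

$$(1-\varepsilon)f(\cdot-\theta)+\varepsilon Q,\tag{3}$$

where $Q$ is any mixture of

- **(A)** shifted templates $f(\cdot-u)$ with $u\ge\theta$;
- **(B)** an arbitrary law on $z\ge\theta+(1+\delta)\log\log N$.

These sets increase with $\varepsilon$.

Type (A) results from adding a centered Gaussian pulse whose variance is random, with any distribution. It includes the Laplace, Student and logistic pulses (Andrews and Mallows 1974). Type (B) covers every disturbed sample with $|x|\ge\sqrt2\,\sigma(\log N)^{(1+\delta)/2}$. For comparison, the largest clean sample is about $\sigma\sqrt{2\log N}$.

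Until section 6 we assume only that the *average* of the laws of the $z_i$ belongs to $\mathcal P(\theta,\varepsilon)$. Fix $0<\alpha<1/2$. We say that an estimator has error $r$ if, for all $\theta$ and all such laws, it is within $r$ of $\theta$ with probability at least $1-\alpha$. The minimax error $R_N(\varepsilon)$ is the infimum of these $r$ over all estimators. The error on $\log\sigma$ is half the error on $\theta$.

Below, $C$ and $c$ are positive constants that may change from line to line. They never depend on $N$, on $\varepsilon$ or on the filter index $k$.

## 3. A first estimator

The response of a filter $\psi$ to a template at position $u$ is $\int\psi(z)f(z-u)\,dz$. We choose the response first and then derive the filter. For an integer $k\ge1$, put $s=\lceil k/\sqrt{1+\log k}\,\rceil$ and

$$F_k(u)=\Big(\frac{2}{1+e^u}\Big)^{s+1}\cos\big(k\operatorname{arccosh}e^u\big).\tag{4}$$

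For $u<0$ the last factor is $\cosh(k\arccos e^u)$. Hence

$$|F_k(u)|\le1\quad(u\ge0),\qquad F_k(u)\ge\cosh(k\arccos e^{u})\quad(u\le0).\tag{5}$$

The filter is obtained by deconvolution, as is usual for multiplicative noise (e.g. Belomestny and Goldenshluger 2020). With $g(t)=\int F_k'(u)e^{-itu}du$, define

$$q_k(z)=\frac1{2\pi}\int\frac{\Gamma(a)\,g(t)}{\Gamma(a+it)}e^{itz}dt,\qquad \psi_k(z)=-\int_z^\infty q_k,\qquad V_k=\int|q_k|.\tag{6}$$

**Lemma 1.** *The filter $\psi_k$ has response $F_k$, and $V_k\le e^{(\pi/2+o(1))k}$ as $k\to\infty$. Moreover $|\psi_k(z)|\le1$ for $z\ge\log k+C\sqrt{1+\log k}$.*

*Proof.* Write $r=e^u=\cosh\xi$, with $\xi=\xi_1+i\xi_2$ and $|\xi_2|<\pi$. Being even in $\xi$, the function $\cos k\xi$ is analytic in $r\in\mathbb C\setminus(-\infty,-1]$. Its modulus is at most $e^{k|\xi_2|}$.

If $|\xi_2|>\pi/2$, then $\operatorname{Re}r<0$ and

$$|\operatorname{Re}r|\ge|\operatorname{Im}r|\,|\cot\xi_2|,\qquad |\operatorname{Re}r|\ge|\cos\xi_2|.$$

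The first inequality gives $|\xi_2|\le|\arg r|$. The second gives $|\xi_2|\le\pi/2+1/k$ when $|r|\le1/(2k)$.

Let $b$ be $\pi/2$ or $3\pi/4$. On the sector $|\arg r|\le b+1/(2k)$ and on the disc $|r|\le1/(2k)$ we have $|1+r|\ge c(1+|r|)$. On both sets, therefore, (4) is bounded by $C^se^{bk}(1+|r|)^{-s-1}$.

Apply Cauchy's estimate in the variable $u$ when $|r|\ge1/(4k)$, and in the variable $r$ otherwise. This gives

$$|F_k'(u)|\le C^sk^2e^{bk}\min\big(e^{\operatorname{Re}u},e^{-(s+1)\operatorname{Re}u}\big),\qquad|\operatorname{Im}u|\le b.$$

So $g$ is analytic for $-1<\operatorname{Im}t<s+1$. Now let $t$ be real and $0\le\nu\le s$. Move the integral defining $g(t+i\nu)$ to $\operatorname{Im}u=-b\operatorname{sign}t$, using $b=\pi/2$ for $|t|\le k$ and $b=3\pi/4$ for $|t|>k$. We obtain

$$|g(t+i\nu)|+|g'(t+i\nu)|\le B\,e^{-\pi|t|/2}E(t),\tag{7}$$

where $B=C^sk^2e^{\pi k/2}$ and $E(t)=e^{-\pi(|t|-k)_+/4}$.

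By Stirling's formula, $|1/\Gamma(a+it)|\le Ce^{\pi|t|/2}$ and $|(\Gamma'/\Gamma)(a+it)|\le C(1+|t|)$. The Fourier transform of $q_k$ and its derivative are thus bounded by $CB(1+|t|)E(t)$. Since $s=o(k)$, Cauchy–Schwarz and Plancherel give

$$V_k\le C\big\|\sqrt{1+z^2}\,q_k\big\|_2\le CBk^{3/2}=e^{(\pi/2+o(1))k}.$$

By (2) and Fourier inversion, $q_k$ has response $F_k'$. As $F_k(+\infty)=0$, integration shows that $\psi_k$ has response $F_k$.

Finally, move the integral in (6) to $\operatorname{Im}t=s$, which (7) allows because $1/\Gamma$ is entire. The recursion for $\Gamma$ gives $|\Gamma(a+it)/\Gamma(a-s+it)|\le(a+s+|t|)^s$. Since $s\le k$,

$$|q_k(z)|\le CBe^{-sz}\int(a+s+|t|)^sE(t)\,dt\le B(Ck)^{s+1}e^{-sz}.$$

The same bound holds for $|\psi_k(z)|$. It is at most 1 when $z\ge\log k+\pi k/(2s)+C$, which proves the last claim. ∎

Let $H(z)=\sum_iw_i\mathbf 1\{z_i\le z\}$ be the cumulative histogram, with non-negative weights of sum 1. For now $w_i=1/N$. With probability at least $1-\alpha$,

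$$\sup_z|H-\mathbb EH|\le\eta:=\Big(4+\sqrt{\tfrac12\log(1/\alpha)}\Big)\|w\|_2.\tag{8}$$

Indeed, symmetrization followed by Doob's inequality on the ordered samples bounds the mean of the supremum by $4\|w\|_2$. By McDiarmid's inequality, an excess $t$ over the mean has probability at most $\exp(-2t^2/\|w\|_2^2)$.

We run the filters along the histogram and take the **first threshold crossing**:

$$y_k(v)=\int\psi_k(z-v)\,dH(z),\qquad \theta^+=\inf\{v:\ y_k(v)>1+\eta V_k\ \text{ for some }1\le k\le\log N\}.\tag{9}$$

This estimator does not use $\varepsilon$. One-sided bounds based on a band such as (8) go back to Donoho (1988).

The next lemma allows a drift $\Delta$ of the clean level, which we need in section 6.

**Lemma 2.** *Fix $\varphi_0<\pi/2$ and let $N$ be large enough. Suppose that $H$ is uniformly within $\eta$ of the distribution function of $P=(1-\varepsilon)P_0+\varepsilon Q$. Here $Q$ is as in (3), and $P_0$ is a mixture of templates with positions in $[\theta,\theta+\Delta]$, $0\le\Delta\le1$. For $k\le\log N$ define $\tau_k>0$ by*

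$$\cosh\tau_k=\frac{1+\varepsilon+2\eta V_k}{1-\varepsilon}.$$

*If $\tau_k/k\le\varphi_0$, then $\ \theta\le\theta^+\le\theta+\Delta-\log\cos(\tau_k/k)$.*

*Proof.* Integration by parts gives $|y_k(v)-\int\psi_k(z-v)\,dP|\le\eta V_k$ for all $k$ and $v$. By Lemma 1, for $v\le\theta+2-\log\cos\varphi_0$ every filter of the bank satisfies $|\psi_k(z-v)|\le1$ on the region (B).

If $v\le\theta$, then by (5) every component of $P$ has response at most 1. So no threshold is crossed.

Now take $v=\theta+\Delta+d$, with $d$ slightly larger than $-\log\cos(\tau_k/k)$. Since $F_k\ge-1$ everywhere,

$$y_k(v)\ge(1-\varepsilon)\cosh(k\arccos e^{-d})-\varepsilon-\eta V_k>1+\eta V_k.\qquad∎$$

## 4. A second estimator, for a known disturbed fraction

Let $\varepsilon$ depend on $N$, subject to

$$N\varepsilon^2\to\infty,\qquad1-\varepsilon\ge N^{-\gamma}\ \text{ for a fixed }0<\gamma<1/2.\tag{10}$$

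Define

$$\tau=2\operatorname{artanh}\sqrt\varepsilon,\qquad L=\log(N\varepsilon^2),\qquad D_N=-\log\cos\frac{\pi\tau}{L}.\tag{11}$$

We shall use

$$\cosh\tau=\frac{1+\varepsilon}{1-\varepsilon},\qquad\sinh\tau=\frac{2\sqrt\varepsilon}{1-\varepsilon},\qquad\sinh^2\frac\tau2=\frac{\varepsilon}{1-\varepsilon},\qquad\tau\le\log\frac4{1-\varepsilon}.$$

Thus $\limsup\pi\tau/L\le\pi\gamma<\pi/2$. In particular, a small relative change of the angle in (11) produces a relative change of $D_N$ of the same order.

Fix a small $\rho>0$ and take $k=\lfloor(1-\rho)L/\pi\rfloor$. Since $\eta=C\varepsilon e^{-L/2}$, Lemma 1 gives $\eta V_k=o(\varepsilon)$. Therefore

$$\sinh^2\frac{\tau_k}2=\frac{\varepsilon+\eta V_k}{1-\varepsilon}=(1+o(1))\sinh^2\frac\tau2,$$

and $\tau_k=(1+o(1))\tau$ by the concavity of $\operatorname{arsinh}$. Apply Lemma 2 with $\Delta=0$ and let $\rho\to0$. With probability at least $1-\alpha$, uniformly over the model,

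$$0\le\theta^+-\theta\le(1+o(1))D_N.\tag{12}$$

If $\varepsilon$, or an upper bound for it, is known, we halve the error by taking

$$\hat\theta=\theta^+-D_N/2,\qquad\hat\sigma=e^{\hat\theta/2}.\tag{13}$$

When $N\varepsilon^2$ stays bounded, Lemma 2 with $k=1$ shows that $\theta^+$ has error $O(N^{-1/2})$, the order attainable with clean data.

## 5. Results

**Theorem 1.** *Assume (10).*

1. *If $\log(1/\varepsilon)=o(\log N)$, in particular if $\varepsilon$ is fixed or tends to 1, then*
$$R_N(\varepsilon)=(1+o(1))\,D_N/2,$$
*and $\hat\theta$ attains this error.*
2. *In all cases $(1-o(1))D_N/4\le R_N(\varepsilon)\le(1+o(1))D_N/2$.*
3. *The estimator $\theta^+$ has error $(2+o(1))R_N(\varepsilon)$ for every fixed $\varepsilon\in(0,1)$. No single estimator achieves this for all such $\varepsilon$ with a constant smaller than 2.*

*The lower bounds hold already for identically distributed samples with disturbances of type (A).*

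For fixed $\varepsilon$ we have $D_N\sim\pi^2\tau^2/(2\log^2N)$, and part 1 gives (1).

If only a fraction $N^{-\gamma}$ of the samples is clean, then $D_N\to-\log\cos\pi\gamma$. So $\sigma^2$ can be confined to an interval whose ends have ratio $\cos\pi\gamma$, and to no shorter one. By monotonicity in $\varepsilon$, $R_N\to0$ if and only if the clean fraction is $N^{-o(1)}$.

The upper bounds are (12) and (13). For the lower bounds we construct two nearly equal laws with different $\theta$. The construction applies the classical sampling series for functions of exponential type (see Boas 1954) in the variable $\xi$, with a remainder.

**Lemma 3.** *Fix $\varphi_0<\pi/2$. Let $0<\varepsilon<1$, $0\le\kappa<1$, and let $k\ge k_0(\varphi_0)$ be real, with $\varphi=\tau/k\le\varphi_0$. Put*

$$d=\log\Big(\kappa+\frac{1-\kappa}{\cos\varphi}\Big).$$

*There are densities $p_0\in\mathcal P(-d,\varepsilon)$ and $p_1\in\mathcal P(0,\varepsilon)$, with disturbances of type (A), such that*

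$$|p_1-p_0|\le C\varepsilon k^{2a}e^{-\pi k/2}\,p_*.\tag{14}$$

*Here $p_*$ is a mixture of templates $f(z+\log\lambda)$ with $\kappa<\lambda\le1$. The template $f$ has weight $2\sqrt\varepsilon/\tau$ in $p_1$.*

*Proof.* For fixed $z$, put

$$\lambda(\xi)=\kappa+\frac{1-\kappa}{\cosh\xi},\qquad h(\xi)=f\big(z+\log\lambda(\xi)\big),\qquad c_j=\frac{2\sqrt\varepsilon\,\tau}{\tau^2+\pi^2j^2}\quad(j\in\mathbb Z).$$

In the strip $|\operatorname{Im}\xi|<\pi/2$ we have $\operatorname{Re}\lambda>0$, so $h$ is even and analytic there. As a function of $z$, $h(\xi)$ is a template at a position $\ge0$ when $\xi$ is real, and $h(i\varphi)$ is the template at $-d$. Define

$$p_0=(1-\varepsilon)h(i\varphi)+\sum_{j\text{ odd}}c_jh(j\pi/k),\qquad p_1=\sum_{j\text{ even}}c_jh(j\pi/k).$$

The partial fraction expansions of $\coth$ and $1/\sinh$ give $\sum c_j=1+\varepsilon$ and $\sum(-1)^jc_j=1-\varepsilon$. So the odd weights sum to $\varepsilon$ and the even ones to 1. Also $c_0=2\sqrt\varepsilon/\tau=(1-\varepsilon)\sinh\tau/\tau\ge1-\varepsilon$. Thus $p_0$ and $p_1$ belong to the stated classes.

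Let $b=\pi/2-1/k$. Summing the residues at $j\pi/k$ and at $\pm i\varphi$ gives

$$p_1-p_0=\frac{2\sqrt\varepsilon\,\varphi}{2\pi i}\oint\frac{h(\xi)\,d\xi}{(\xi^2+\varphi^2)\sin k\xi},\tag{15}$$

where the contour is the boundary of the strip $|\operatorname{Im}\xi|\le b$. To justify this, close the contour at $\operatorname{Re}\xi=\pm(J+\frac12)\pi/k$ and let the integer $J$ grow. On these sides $h$ is bounded and $|\sin k\xi|\ge1$, so their contribution vanishes.

On the lines $\xi=x\pm ib$ we have

$$|\sin k\xi|\ge\sinh kb\ge ce^{\pi k/2},\qquad|\xi^2+\varphi^2|\ge x^2+(b-\varphi)^2\ge c(1+x^2).$$

There $\operatorname{Re}\cosh\xi=\cos b\cosh x$ and $\cos b\cosh x\le|\cosh\xi|\le\cosh x$. With $\lambda_x=\kappa+(1-\kappa)\cos b/\cosh x$, it follows that

$$\operatorname{Re}\lambda(\xi)\ge\lambda_x,\qquad|\lambda(\xi)|\le\lambda_x/\cos^2b.$$

Hence $|h(\xi)|\le Ck^{2a}f(z+\log\lambda_x)$.

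Finally $\sqrt\varepsilon\,\varphi\le C\varepsilon$, because $\tau\le C\sqrt\varepsilon$ for $\varepsilon\le1/2$ and $\varphi<\pi/2$ always. Inserting these bounds in (15) gives (14), with

$$p_*(z)=\int\frac{f(z+\log\lambda_x)}{\pi(1+x^2)}\,dx.\qquad∎$$

*Proof of Theorem 1.* We use the two-point method. If the one-sample divergences $\chi^2=\int(p_0-p_1)^2/p_1$ have a sum tending to 0, the two joint laws have total variation distance $o(1)$. Since $\alpha<1/2$, an event of probability at least $1-\alpha$ under one law must then meet any such event under the other. So the errors guaranteed at $\theta=-d$ and at $\theta=0$ add up to at least $d$.

*Part 1.* Take $\kappa=0$, $k=(1+\rho)\log N/\pi$ and $\omega=\varepsilon/k$. Apply Lemma 3 with $\varepsilon'=(\varepsilon-\omega)/(1-\omega)$, and replace each $p_i$ by $(1-\omega)p_i+\omega p_*$. Since $(1-\omega)(1-\varepsilon')=1-\varepsilon$, the new laws lie in $\mathcal P(-d,\varepsilon)$ and $\mathcal P(0,\varepsilon)$.

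Both are at least $\omega p_*$, so (14) gives

$$N\chi^2\le CNk^{4a+1}e^{-\pi k}\to0.$$

The value $\tau'$ belonging to $\varepsilon'$ satisfies $\sinh^2(\tau'/2)=(1-1/k)\sinh^2(\tau/2)$, so $\tau'\sim\tau$. As $L\sim\log N$,

$$d=-\log\cos(\tau'/k)\ge(1-C\rho-o(1))D_N.$$

Letting $\rho\to0$ proves the lower bound.

*Part 2.* By part 1 we may suppose $\varepsilon\le1/2$. Take $\kappa=1/2+1/k$. For $\kappa<\lambda\le1$,

$$\int\frac{f(z+\log\lambda)^2}{f(z)}\,dz=\Big(\frac{\lambda^2}{2\lambda-1}\Big)^a\le k^a.$$

By convexity $\int p_*^2/f\le k^a$. Since $p_1\ge f/2$, (14) gives

$$\chi^2\le C\varepsilon^2k^{5a}e^{-\pi k}.\tag{16}$$

With $k=(1+\rho)L/\pi$ we get $N\chi^2\to0$. Here $\varphi\to0$, so $d\sim\varphi^2/4\sim D_N/(2(1+\rho)^2)$. Let $\rho\to0$.

*Part 3.* The first claim follows from (12) and part 1. Suppose that one estimator has error $(A+o(1))R_N(\varepsilon)$ for every fixed $\varepsilon$. Take $\varepsilon>1/4$ and the pair of laws used in part 1.

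In the second law the weight of $f$ is at least $2\sqrt\varepsilon/\tau-o(1)>1/\tau$. That law therefore also belongs to $\mathcal P(0,\varepsilon_1)$ with $\varepsilon_1=1-1/\tau$, and $2\operatorname{artanh}\sqrt{\varepsilon_1}\le\log(4\tau)$. Adding the two errors and letting $\rho\to0$ gives

$$A\big(\tau^2+\log^2(4\tau)\big)\ge2\tau^2.$$

Letting $\varepsilon\to1$ gives $A\ge2$. ∎

**Comparison with the earlier estimators.** Take Gaussian pulses of fixed variance, which shift the template by some $u>0$. For infinitely many samples and vanishing bin width, the output of the matched filter at $v$ is

$$(1-\varepsilon)K(v-\theta)+\varepsilon K(v-\theta-u),\qquad K(v)=\int f(z)f(z+v)\,dz\propto\cosh^{-2a}(v/2).$$

Its slope at $v=\theta$ is $\varepsilon K'(-u)>0$. The maximum is not at $\theta$, so the matched filter is inconsistent.

Comminges et al. and Cai and Jin estimate $\sigma^2$ through $-2\log|\phi(t)|/t^2$ and $-|\phi|'(t)/(t|\phi(t)|)$ respectively. Here $\phi$ is the characteristic function of $x$, and $\sigma^2t^2=O(\log N)$. For Gaussian pulses of variance $2/t^2$, both expressions exceed $\sigma^2$ by an amount of order $\varepsilon/t^2$. So they keep a bias of order at least $1/\log N$ inside our class.

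The protection against *arbitrary* added pulses can be kept as well. For fixed $\varepsilon<1/2$ and any $\alpha'>0$, the estimator $\tilde\theta$ of Kotekal and Gao (2024) satisfies $|\tilde\theta-\theta|\le C/\log N$ with probability at least $1-\alpha'$, whatever the pulses.

Move $\hat\theta$ to the nearest point of $[\tilde\theta-C/\log N,\ \tilde\theta+C/\log N]$. When this interval contains $\theta$, the distance from $\theta$ does not increase and is at most $2C/\log N$. At the cost of $\alpha'$ in confidence, the combined estimator has the optimal order $1/\log N$ for all added pulses, and the error (1) for those of our class.

## 6. The non-stationary case

Let sample $i$ have a law in $\mathcal P(\theta(i/N),\varepsilon)$, where

$$|\theta(t)-\theta(t')|\le\Lambda|t-t'|^\beta,\qquad0<\beta\le1.$$

The pulse distribution may change from one sample to the next.

Following Frasca and Astone, we use an auto-regressive histogram. At time $i$ it gives sample $j\le i$ a weight proportional to $e^{-(i-j)/m}$. We choose the memory $m=Ne^{-\sqrt{\log N}}$. For $\eta$ we take the value (8) with $\alpha/N$ in place of $\alpha$, increased by the total weight of the samples older than $m\log N$.

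**Theorem 2.**

1. *Fix $\varepsilon\in(0,1)$. With probability at least $1-\alpha$, the estimator (13) on this histogram is within $(1+o(1))D_N/2$ of $\theta(i/N)$ at all times $m\le i\le N$ simultaneously. It does not use $\beta$ or $\Lambda$, and the constant is optimal even at a single time.*
2. *Let $M=\lceil N^{2\beta/(2\beta+1)}\rceil$. Uniformly in $0\le\varepsilon\le1/2$, the minimax error for $\theta(1)$ has order*
$$\frac1{\sqrt M}+\frac{\varepsilon}{\log^2(e+M\varepsilon^2)}.\tag{17}$$
*It is attained, without knowledge of $\varepsilon$, by $\theta^+$ with equal weights on the last $M$ samples and $\eta$ as in (8).*

*Proof.* *Part 1.* For $i\ge m$ we have $\|w\|_2^2\le C/m$, and the samples older than $m\log N$ have total weight $O(1/N)$. Hence $\eta=N^{-1/2+o(1)}$.

The levels of the other samples are within $\zeta=\Lambda(m\log N/N)^\beta=o(D_N)$ of $\theta(i/N)$. By (8) and a union bound, at every time $H$ is within $\eta$ of the normalized weighted average of their laws. So Lemma 2 applies with $\theta=\theta(i/N)-\zeta$ and $\Delta=2\zeta$.

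With $k$ as in section 4 we still have $\eta V_k\to0$, and the calculation of that section gives the bound. The lower bound is Theorem 1, since a constant $\theta$ is allowed.

*Part 2.* Passing to subsequences, we may suppose that $M\varepsilon^2$ is bounded or tends to infinity. Over the last $M$ samples the drift is $O(M^{-1/2})$. Lemma 2 and section 4, with $L=\log(M\varepsilon^2)$ or with $k=1$, give the upper bound.

For the lower bound compare

$$\theta_1(t)=0,\qquad\theta_0(t)=-\big(d-\Lambda(1-t)^\beta\big)_+.$$

These levels differ on at most $1+CNd^{1/\beta}$ samples. For clean data each of them contributes a $\chi^2$ of order at most $d^2$. With $d=cM^{-1/2}$ and $c$ small, the total variation distance is below $1-2\alpha$. This gives the first term of (17).

For the second term suppose $M\varepsilon^2\to\infty$. Take $k=(1+1/\beta)\log(M\varepsilon^2)$ and $\kappa=1/2+1/k$. Let $d$ be the gap of Lemma 3, which has order $\varepsilon/k^2$.

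The gap increases continuously from 0 with the disturbed fraction. At each time with $\theta_0(i/N)<0$ we can therefore use the pair of Lemma 3 for the fraction $\varepsilon_i\le\varepsilon$ whose gap is $|\theta_0(i/N)|$. At the other times we use clean samples. By (16), the sum of the divergences is at most

$$C\big(1+N\varepsilon^{1/\beta}\big)\varepsilon^2k^{5a}e^{-\pi k}\le C(M\varepsilon^2)^{1+1/(2\beta)}k^{5a}e^{-\pi k}\to0.$$

So the error is at least $d/2$. ∎

## 7. Application to the spectra

Model the bins of a periodogram as independent exponential variables of mean $\mu$. With $z=\log x$ and $\theta=\log\mu$, the template is (2) with $a=1$.

A circular Gaussian disturbance of any strength raises the mean of a bin, so it is of type (A). Any disturbed bin above $\mu(\log N)^{1+\delta}$ is of type (B). Theorem 1 then gives, for fixed $\varepsilon$, the minimax relative error on $\mu$:

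$$\big(1+o(1)\big)\,\pi^2\,\frac{\operatorname{artanh}^2\sqrt\varepsilon}{\log^2N}.\tag{18}$$

Theorem 2 covers a noise floor that varies with frequency.

Gillberg and Gustafsson (2026) use the same transformation and show that a clipped score is locally minimax for a vanishing fraction of gross errors. In (18) the error tends to zero even when most of the bins are disturbed.

## 8. Conclusions

Replacing the matched filter by the bank (6), and its maximum by the first threshold crossing, gives the smallest asymptotic error possible for the pulses (A) and (B). This holds for every fixed disturbed fraction below 1. A slow drift costs nothing at first order, and having no information on the fraction costs exactly a factor 2.

When $\varepsilon$ decreases as a power of $N$, with $N\varepsilon^2\to\infty$, we have determined the constant only within a factor 2. The results are asymptotic and assume independent samples. We have not studied the performance at finite $N$ numerically.
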